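\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\cL}{\mathcal L}
\newcommand{\Znum}{\mathcal Z_{\mathrm{num}}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\text{\textup{\'et}}}
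\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Weil cycles and the standard conjecture of Hodge type]{Weil cycles and the standard conjecture of Hodge type for powers of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Agugliaro's theorem on the standard conjecture of Hodge type for powers of an abelian variety over a finite field with odd multiplicity and almost maximal Frobenius rank. It uses no motives and no computation of $p$-adic periods, and it makes one of the three original hypotheses unnecessary. The first tool is a basis of monomials, which reduces the conjecture to the sign of the self-intersection of a Weil cycle. The second is the product with a supersingular elliptic curve, after which Hilbert reciprocity gives this sign.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

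The subject of this paper is the sign of intersection numbers on powers of an abelian variety over a finite field. Over $\bC$, such signs are given by the Hodge--Riemann relations, and Grothendieck \cite{gro69} predicted that they are the same in every characteristic. Let $X$ be a smooth projective variety of dimension $d$, and let $\Znum^\star(X)$ be its ring of cycles with rational coefficients modulo numerical equivalence.

\begin{conj}[Standard conjecture of Hodge type]\label{conj}
For every ample class $\cL$ and every $0\leqslant n\leqslant d/2$, the form
\[ (\alpha,\beta)\longmapsto(-1)^n\int\alpha\,\beta\,\cL^{d-2n} \]
is positive definite on the primitive part $\{\alpha\in\Znum^n(X)\mid\alpha\,\cL^{d-2n+1}=0\}$.
\end{conj}

For abelian varieties, Milne \cite{mil02} treated products of divisors, and derived the general case from the Hodge conjecture for complex abelian varieties of CM type. Ancona \cite{anc21} settled abelian fourfolds by computing $p$-adic periods of motives of rank two. Koshikawa \cite{kos24} applied this computation to further varieties, and Ancona--Marmora \cite{AM25} extended it to higher rank. Agugliaro \cite{agu25} then reached all powers of certain abelian varieties, by combining \cite{AM25} with polarizations on the tannakian category of Lefschetz motives. Most recently, a preprint of OpenAI \cite{oai26} gives a proof of the Hodge conjecture for CM abelian varieties, and with \cite{mil02} this yields Conjecture~\ref{conj} for all abelian varieties; see the report \cite{mil26}. Our contribution is a much simpler proof of Agugliaro's theorem, which relies on none of these results.

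\subsection{Main result}
Let $A$ be a geometrically simple abelian variety of dimension $g$ over $\bF_q$, with Frobenius endomorphism $\pi$, and let $F=\bQ(\pi)$. The \emph{multiplicity} of $A$ is $m=2g/[F:\bQ]$. Its \emph{Frobenius rank} $r$ is the rank of the subgroup of $\bC^\times$ generated by the numbers $\sigma(\pi)^2/q$, for $\sigma\colon F\to\bC$.

\begin{theorem}\label{thm:main}
Assume that $m$ is odd and that $r\geqslant g/m-1$. Then Conjecture~\ref{conj} holds for every power of $A_{\Fpbar}$, and hence for every power of $A$.
\end{theorem}

This contains \cite[Theorem 1.4]{agu25} and, by choosing a model, its version over $\Fpbar$ \cite[Theorem 5.2]{agu25}. Both statements also assume that $A$ has complex multiplication by the compositum of $F$ with a totally real field disjoint from $F$, which we do not need. The applications to powers of abelian threefolds, and of simple abelian varieties of prime dimension over $\Fpbar$, are deduced from the theorem in \cite[\S5]{agu25}.

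\subsection{Tools and idea of the proof of Theorem \ref{thm:main}}
Let $X$ be a power of $A$. We diagonalize the polarization over $\bR$, so that the cohomology of $X$ has a basis of monomials. The conjecture then amounts to the positivity of one real number $c(z)$ for certain algebraic monomials $z$. Divisors can be factored out of $z$, and the Hodge index theorem takes care of them. By the assumption on $r$, a product of $m$ pull-backs of the remaining factor is a Weil class for an imaginary quadratic field $E\subset F$. As $m$ is odd, we are left to find the sign of the self-intersection of a Weil cycle.

To do so, we lift to characteristic $0$. If the Weil classes of the lift are Hodge classes, then their intersection form represents our self-intersection number over every $\bQ_l$, including $\bQ_p$. It therefore represents it over $\bR$, which gives the sign. If they are not Hodge classes, we multiply by squares of an elliptic curve with complex multiplication by $E$ until they are. This curve has supersingular reduction, so the Hodge index theorem shows that each square changes the sign exactly once. This step replaces the period computations of \cite{anc21,AM25}.

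Several of these ideas have earlier sources. Decomposing cohomology under a maximal commutative algebra of endomorphisms is the method of Clozel \cite{clo99} and Ancona \cite{anc21}. Finding the real sign from the finite places is Ancona's idea. Products with a CM elliptic curve were used by Milne \cite[Proposition 1.10]{mil22} and Broe \cite{bro26} to prove that Tate classes are \emph{algebraic}, and Broe also shows that the reduction is supersingular in his setting; we use the same device to compute a \emph{sign}. The Galois argument of Lemma~\ref{lem:rank} and the passage to an odd power come from \cite[Theorem 7.2 and Proposition 8.4]{agu25}.

\subsection{Organization}
Section~\ref{sec:conv} fixes notation and states the classical theorems we use. Section~\ref{sec:frob} describes the relations between Frobenius eigenvalues. The sign of Weil cycles is computed in Section~\ref{sec:weil}. Monomials are introduced in Section~\ref{sec:mono}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:appl}.

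\section{Conventions}\label{sec:conv}

\subsection{Cycles and cohomology}
Cycles have rational coefficients and, in characteristic $p$, are taken over $\Fpbar$. Fix a prime $\ell\neq p$, a trivialization of $\bQ_\ell(1)$ and an embedding $\bQ_\ell\subset\bC$. For an abelian variety $X$ over $\Fpbar$, put
\[ H^\star(X)=H^\star_{\et}(X,\bQ_\ell)\otimes_{\bQ_\ell}\bC=\textstyle\bigwedge^\star H^1(X). \]
A class in $H^\star(X)$ is \emph{algebraic} if it is a $\bC$-linear combination of cycle classes. Such a combination is numerically trivial if its class vanishes. Hence there is a surjective ring homomorphism $z\mapsto[z]$ from algebraic classes to $\Znum^\star(X)_\bC$. Complex conjugation acts on $\Znum^\star(X)_\bC$ through the coefficients.

\subsection{Real homomorphisms}\label{conv:real}
For $f\in\Hom(Y,X)_\bR$, we define $f^*$ on $H^1$ by linearity in $f$, and extend it to $H^\star$ as a ring homomorphism. It is polynomial in $f$, so by interpolation it is a real linear combination of pull-backs by actual homomorphisms. Therefore $f^*$ preserves algebraic classes and induces a map on $\Znum^\star(\,\cdot\,)_\bC$ which commutes with conjugation. If $\cL$ is ample, then $f^*\cL$ is nef, as one sees by approximating $f$ by elements of $\Hom(Y,X)_\bQ$.

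\subsection{Classical theorems}
Besides the Hodge index theorem, the positivity of the Rosati involution and the Hodge--Riemann relations over $\bC$, we quote the following.

\begin{enumerate}
\item[(T)] \emph{Tate's theorem} \cite{tat66}. For abelian varieties $X,Y$ over $\bF_q$, the space $\Hom(Y,X)_\bC$ is the space of Frobenius-equivariant maps $H^1(X)\to H^1(Y)$. The classes of $H^2(X)$ with Frobenius eigenvalue $q$ are algebraic. For $A$ simple, $\End(A)_\bQ$ is a division algebra of dimension $m^2$ over its center $F$. Either $F$ is a CM field or $\pi^2=q$; if $F=\bQ$, then $A$ is a supersingular elliptic curve.

\item[(L)] \emph{Honda--Tate lifting} \cite[Th\'eor\`eme 2]{tat71}. After a finite extension of the base field, a geometrically simple $A$ is isogenous to the special fibre of an abelian scheme $\mathcal A$ over the integers of a $p$-adic field, such that $\End(\mathcal A)_\bQ$ contains a CM field of degree $2g$.

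\item[(C)] \emph{Crystalline comparison} \cite{fal89,tsu99}. Let $\mathcal B$ be smooth and projective over the integers of a $p$-adic field $K$. The $p$-adic \'etale cohomology of $\mathcal B_{\overline K}$ and the crystalline cohomology of the special fibre become isomorphic over $\mathbf B_{\cris}$, functorially and compatibly with products, traces, Frobenius and filtrations. Since $\Fil^0\mathbf B_{\cris}^{\varphi=1}=\bQ_p$, a Frobenius-invariant class of $H^{2n}_{\cris}(n)$ which lies in $\Fil^0H^{2n}_{\mathrm{dR}}(n)$ corresponds to a class of $H^{2n}_{\et}(\mathcal B_{\overline K},\bQ_p(n))$.

\item[(H)] \emph{Hilbert reciprocity} \cite[Chapter IV, \S3.2]{ser73}. A nondegenerate ternary quadratic form over $\bQ$ which is isotropic over $\bQ_l$ for every prime $l$ is isotropic over $\bR$.
\end{enumerate}

\section{Relations between Frobenius eigenvalues}\label{sec:frob}

\begin{notation}\label{not:A}
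Let $A$ be as in Theorem~\ref{thm:main}. The conclusion only depends on the isogeny class of $A_{\Fpbar}$. We may therefore enlarge $\bF_q$ and change $A$ by an isogeny, so that all geometric endomorphisms are defined over $\bF_q$, the field $F$ is $\bQ$ or a CM field, and $A$ is the special fibre of a scheme $\mathcal A$ as in (L). From now on $q,\pi,F,m$ refer to the new base field. The CM field in (L) is a maximal subfield of $\End(A)_\bQ$, so it contains $F$. Thus $F$ acts on $\mathcal A$ up to isogeny.
\end{notation}

Enlarging $\bF_q$ does not change $r$, but it may shrink $F$. What remains of our hypotheses is:
\begin{equation}\label{eq:hyp}
\text{if $F$ is a CM field of degree $2e$ and $r<e$, then $r=e-1$ and $m$ is odd.}
\end{equation}
Indeed, this is clear if $F$ has not changed. Otherwise the old field had degree at least $4e$, so that $r\geqslant2e-1\geqslant e$.

\begin{lemma}\label{lem:rank}
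Assume that $F$ is a CM field. Let $k_\sigma\geqslant0$ be integers indexed by $\sigma\colon F\to\bC$, not all zero, with $k_\sigma k_{\bar\sigma}=0$ for every $\sigma$. Assume that $\prod_\sigma\sigma(\pi)^{k_\sigma}$ is a power of $q$ times a root of unity. Then $m$ is odd, and there are an imaginary quadratic field $E\subset F$, an embedding $\tau\colon E\to\bC$ and an integer $k>0$ such that $k_\sigma=k$ if $\sigma_{|E}=\tau$, and $k_\sigma=0$ otherwise.
\end{lemma}

\begin{proof}
The functions $\nu\colon\Hom(F,\bC)\to\bZ$ with $\nu(\bar\sigma)=-\nu(\sigma)$ form a lattice of rank $e$. Those for which $\prod\sigma(\pi)^{\nu(\sigma)}$ is a root of unity form a sublattice $M$, stable under $G=\Gal(\overline\bQ/\bQ)$. It has rank $e-r$, because $\sigma(\pi)/\bar\sigma(\pi)=\sigma(\pi)^2/q$. It contains the nonzero function $\nu(\sigma)=k_\sigma-k_{\bar\sigma}$. By \eqref{eq:hyp}, $m$ is odd and $M\cong\bZ$.

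So $G$ acts on $\nu$ through a sign, which is $-1$ on complex conjugation. The stabilizer of $\nu$ is then $\Gal(\overline\bQ/E')$ for an imaginary quadratic field $E'$. Choose $\sigma_0$ with $k=\nu(\sigma_0)>0$. For $\gamma\in G$, we have $\nu(\gamma\sigma_0)=k$ if $\gamma$ fixes $E'$, and $\nu(\gamma\sigma_0)=-k$ otherwise. In particular, every $\gamma$ fixing $\sigma_0$ fixes $E'$, so $E'\subset\sigma_0(F)$. As $G$ is transitive on $\Hom(F,\bC)$, we can take $E=\sigma_0^{-1}(E')$ and $\tau=\sigma_{0|E}$.
\end{proof}

\section{Positivity of Weil cycles}\label{sec:weil}

Let $E$ be an imaginary quadratic field, with embeddings $\tau,\bar\tau$. Let $B$ be an abelian variety of dimension $h>0$ with a map $E\to\End(B)_\bQ$. In Betti, de Rham, $l$-adic or crystalline cohomology, after extending scalars, $H^1$ is the sum of two eigenspaces $H^1_\tau$ and $H^1_{\bar\tau}$ of dimension $h$. The \emph{Weil plane} is
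\[ W(B)=\textstyle\bigwedge^hH^1_\tau\oplus\bigwedge^hH^1_{\bar\tau}\subset H^h. \]
Choose an endomorphism $\xi\in E$ such that $\xi/\bar\xi$ is not a root of unity. The eigenvalues $\xi^i\bar\xi^{h-i}$ of $\xi^*$ on $H^h$ are distinct for $0\leqslant i\leqslant h$, and $W(B)$ corresponds to the conjugate pair $\xi^h,\bar\xi^h$. So the projector onto $W(B)$ is a polynomial in $\xi^*$ with rational coefficients, the same in every cohomology theory. We denote it by $P$. It is defined before extending scalars, and it also acts on cycles.

\begin{definition}
When $h=2n$, a \emph{Weil cycle} on $B$ is a cycle of the form $PZ$, with $Z$ of codimension $n$. Its class lies in the Weil plane in every cohomology theory.
\end{definition}

\begin{prop}\label{prop:weil}
Let $\mathcal B$ be an abelian scheme of relative dimension $2n>0$ over the integers of a $p$-adic field $K$, with a map $E\to\End(\mathcal B)_\bQ$, and let $B$ be its geometric special fibre. Then $(-1)^n\int\zeta^2\geqslant0$ for every Weil cycle $\zeta$ on $B$.
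\end{prop}

\begin{proof}
We may assume that $\int\zeta^2\neq0$ and, enlarging $K$, that $\zeta$ is defined over the residue field. Fix an embedding $\overline K\subset\bC$. Let $n_+$ and $n_-$ be the multiplicities of $\tau$ and $\bar\tau$ in $H^{1,0}(\mathcal B_\bC)$, so that $n_++n_-=2n$. The two lines of the Weil plane of $\mathcal B_\bC$ have Hodge types $(n_+,n_-)$ and $(n_-,n_+)$. We use induction on $|n_+-n_-|$.

\smallskip
\emph{The case $n_+=n_-$.} Let $V\subset H^{2n}(\mathcal B(\bC),\bQ(n))$ be the Weil plane, with its intersection form $q_V$. Take linear coordinates $z_1,\dots,z_n$ and $z'_1,\dots,z'_n$ on the Lie algebra, on which $E$ acts by $\tau$ and $\bar\tau$ respectively. Then $V_\bC$ is spanned by $\omega=\prod_j dz_j\wedge d\bar z'_j$ and $\bar\omega$. We have $\omega^2=0$ and
\[ \omega\wedge\bar\omega=(-1)^n\prod_j(i\,dz_j\wedge d\bar z_j)\wedge(i\,dz'_j\wedge d\bar z'_j). \]
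Hence $(-1)^nq_V$ is positive definite.

We claim that $q_V$ represents $\int\zeta^2$ over $\bQ_l$ for every prime $l$. If $l\neq p$, smooth proper base change identifies $V\otimes\bQ_l$ isometrically with the $l$-adic Weil plane of $B$, which contains the class of $\zeta$. For $l=p$, consider the crystalline class of $\zeta$ in $H^{2n}_{\cris}(n)$. It is Frobenius-invariant. It lies in $\Fil^0$, because the whole Weil plane does, being of type $(n,n)$ before twisting. By (C), it corresponds to a $p$-adic \'etale class which is fixed by $P$ and has square $\int\zeta^2$. This class lies in $V\otimes\bQ_p$, which proves the claim.

By (H), the ternary form $q_V(v)-(\int\zeta^2)\,t^2$ is indefinite. Therefore $(-1)^n\int\zeta^2>0$.

\smallskip
\emph{The case $n_+\neq n_-$.} By symmetry, assume that $n_+>n_-$. Suppose first that $p$ splits in $E$. Then the $p$-divisible group of $\mathcal B$ is isogenous to a product of two groups of height $2n$, of dimensions $n_+$ and $n_-$. The crystalline Weil plane is the sum of the determinants of their Dieudonn\'e modules, so its slopes are $n_+$ and $n_-$. But it contains the class of $\zeta$, which is nonzero and of slope $n$. This is a contradiction, so $p$ does not split in $E$.

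Enlarging $K$, let $\mathcal C$ be an elliptic curve over its integers with complex multiplication by $E$, acting on $H^{1,0}$ by $\bar\tau$. By Deuring's criterion its reduction $C$ is supersingular, so $H^2(C^2)$ is spanned by divisors. Hence there is a Weil cycle $\gamma$ on $C^2$ whose class is nonzero, and $\gamma$ is numerically nontrivial by Poincar\'e duality. Its class lies in $H^1(C)\otimes H^1(C)$, so it is orthogonal to the ample divisor $C\times0+0\times C$. The Hodge index theorem gives $\int\gamma^2<0$.

Now consider the Weil cycle $\zeta'=P(\zeta\times\gamma)$ on $B\times C^2$. In cohomology, write $\zeta=\zeta_\tau+\zeta_{\bar\tau}$ and $\gamma=\gamma_\tau+\gamma_{\bar\tau}$ along the two lines of the Weil planes. Then $\zeta'=\zeta_\tau\times\gamma_\tau+\zeta_{\bar\tau}\times\gamma_{\bar\tau}$. Each of these lines has square zero, so
\[ \int\zeta'^2=2\int\zeta_\tau\zeta_{\bar\tau}\int\gamma_\tau\gamma_{\bar\tau}=\frac12\int\zeta^2\int\gamma^2. \]
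The multiplicities of $\mathcal B\times\mathcal C^2$ are $(n_+,n_-+2)$. By induction $(-1)^{n+1}\int\zeta'^2\geqslant0$, and so $(-1)^n\int\zeta^2\geqslant0$.
\end{proof}

\begin{cor}\label{cor:weil}
With $B$ as above, $(-1)^n\int[w]\overline{[w]}\geqslant0$ for every algebraic class $w\in W(B)\subset H^{2n}(B)$.
\end{cor}

\begin{proof}
As $w=Pw$, we have $[w]=\zeta_1+i\zeta_2$, where $\zeta_1,\zeta_2$ are real combinations of Weil cycles. Then $[w]\overline{[w]}=\zeta_1^2+\zeta_2^2$, and Proposition~\ref{prop:weil} extends to real combinations by continuity.
\end{proof}

\section{Decomposition into monomials}\label{sec:mono}

Let $A$ be as in Notation~\ref{not:A}. Let $X=A^N$, of dimension $d$, and let $\cL$ be any ample class on $X_{\Fpbar}$.

By (T), $\End(X)_\bR$ is $M_{mN}(\bC)^e$ if $F$ is a CM field of degree $2e$, and $M_N(\mathbb H)$ if $F=\bQ$. The Rosati involution of $\cL$ is positive, so we can choose this identification so that it is the conjugate transpose. The diagonal matrices with complex entries form a subalgebra $T\cong\bC^d$. It contains $F$, and the Rosati involution acts on it by conjugation. The algebra $T\otimes_\bR\bC\cong\bC^{2d}$ acts faithfully on the $2d$-dimensional space $H^1(X)$. So there is a basis $x_1,y_1,\dots,x_d,y_d$ of $H^1(X)$ with
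\[ t^*x_j=t_jx_j,\qquad t^*y_j=\bar t_jy_j\qquad\text{for }t=(t_1,\dots,t_d)\in T. \]
The field $F$ acts on $x_j$ and $y_j$ through two conjugate embeddings.

The group $U=\{t\in T\mid t\bar t=1\}$ fixes $\cL$, so $\cL$ is a linear combination of the $x_jy_j$. No coefficient vanishes, since $\cL^d\neq0$. After rescaling the basis,
\[ \cL=\theta_1+\dots+\theta_d,\qquad\theta_j=x_jy_j. \]
The class $\theta_j$ is the pull-back of $\cL$ by the $j$-th idempotent of $T$. By \S\ref{conv:real} it is algebraic, and its numerical class, still denoted $\theta_j$, is real and nef. Put $\theta_S=\prod_{j\in S}\theta_j$. As $\int\theta_1\cdots\theta_d=\int\cL^d/d!>0$, every $\theta_S$ is numerically nonzero.

A \emph{monomial} is a product of distinct basis vectors, in some fixed order. The monomials form a basis of $H^\star(X)$, and $T^\times$ acts on them through pairwise distinct characters. Hence the algebraic classes are spanned by the algebraic monomials $z$, and the nonzero $[z]$ form a basis of $\Znum^\star(X)_\bC$. A monomial of degree $2$ with Frobenius eigenvalue $q$ will be called a \emph{divisorial monomial}. It is algebraic by (T).

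\begin{lemma}\label{lem:division}
Let $z$ be a monomial and $v$ a product of divisorial monomials. If $zv$ is nonzero and algebraic, then $z$ is algebraic.
\end{lemma}

\begin{proof}
The basis vectors not occurring in $v$ can be grouped into pairs with conjugate Frobenius eigenvalues, because this is true both of the whole basis and of the vectors occurring in $v$. So their product $v'$ is algebraic. The addition map $\mu\colon X\times X\to X$ satisfies $\mu^*=\pr_1^*+\pr_2^*$ on $H^1$, and $v$ is, up to sign, the only monomial pairing nontrivially with $v'$. Therefore
\[ \pr_{1*}\bigl(\mu^*(zv)\cdot\pr_2^*v'\bigr)=\pm\Bigl(\int vv'\Bigr)z. \]
The left side is algebraic and $\int vv'\neq0$.
\end{proof}

\begin{definition}
A monomial $z$ is \emph{reduced} if it is divisible by no $\theta_j$. We write $S(z)$ for the set of indices occurring in it. A reduced monomial is \emph{admissible} if it is algebraic and $[z]\neq0$.
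\end{definition}

Let $z$ be admissible, of degree $2a$. Then $\overline{[z]}$ is a nonzero eigenvector of $T^\times$ with the conjugate character. So it is a nonzero multiple of $[z']$, where $z'$ is obtained from $z$ by exchanging each $x_j$ with $y_j$. Since $zz'=\pm\theta_{S(z)}$, we get
\begin{equation}\label{eq:c}
(-1)^a[z]\overline{[z]}=c(z)\,\theta_{S(z)}\qquad\text{with }c(z)\neq0.
\end{equation}
The number $c(z)$ is real, because $[z]\overline{[z]}$ and $\theta_{S(z)}$ are. It is multiplicative: $c(z)=c(z_1)c(z_2)$ whenever $z=\pm z_1z_2$ with all three monomials admissible.

\section{Application to positivity of intersections}\label{sec:appl}

We keep the notation of Section~\ref{sec:mono}. We first reduce the theorem to the positivity of the numbers $c(z)$, which is then proved in Proposition~\ref{prop:c}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the hermitian form $(-1)^n\int\alpha\,\bar\alpha'\,\cL^{d-2n}$ is positive definite on the primitive part of $\Znum^n(X)_\bC$. The group $U$ fixes $\cL$, hence also the degree map. It therefore preserves the primitive part and the form, and its eigenspaces are orthogonal. So it is enough to consider a primitive eigenvector $\alpha\neq0$ of $U$.

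The monomials with a given character of $U$ are, up to sign, the $z\theta_J$, where $z$ is a fixed reduced monomial and $J$ is a subset of the complement $S'$ of $S=S(z)$. One of them is algebraic, so $z$ is algebraic by Lemma~\ref{lem:division}. Thus $\alpha=[z]\beta$, where $z$ is admissible of degree $2a$, and $\beta\neq0$ has degree $b=n-a$ in the subalgebra
\[ R=\bC[\theta_j\mid j\in S']\subset\Znum^\star(X)_\bC. \]
The classes $\theta_J$ are linearly independent and $\theta_j^2=0$. Hence multiplication by $\theta_S$ is injective on $R$, and $R$ is the cohomology ring of $(\mathbb P^1_\bC)^{S'}$, with K\"ahler class $\omega=\sum_{j\in S'}\theta_j$. The degree map of this variety is a positive multiple of $\int\theta_S(\,\cdot\,)$.

We have $[z]\cL=[z]\omega$ and $d-2n=|S'|-2b$. Multiplying $\alpha\cL^{d-2n+1}=0$ by $\overline{[z]}$ and using \eqref{eq:c}, we find $\beta\,\omega^{|S'|-2b+1}=0$. So $\beta$ is primitive on $(\mathbb P^1_\bC)^{S'}$. By \eqref{eq:c} again,
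\[ (-1)^n\int\alpha\,\bar\alpha\,\cL^{d-2n}=c(z)\cdot(-1)^b\int\theta_S\,\beta\,\bar\beta\,\omega^{|S'|-2b}. \]
The second factor is positive by the Hodge--Riemann relations on $(\mathbb P^1_\bC)^{S'}$, and the first is positive by Proposition~\ref{prop:c}.
\end{proof}

\begin{prop}\label{prop:c}
We have $c(z)>0$ for every admissible monomial $z$.
\end{prop}

\begin{proof}
Write $z=\pm u\,\delta_1\cdots\delta_s$, where the $\delta_i$ are divisorial monomials and $s$ is as large as possible. By Lemma~\ref{lem:division} the monomial $u$ is algebraic. So $u$ and the $\delta_i$ are admissible, and $c(z)=c(u)\prod c(\delta_i)$. Each $\delta_i$ involves two distinct indices, so $\delta_i\cL^{d-1}=0$. The Hodge index theorem gives $\int[\delta_i]\overline{[\delta_i]}\cL^{d-2}\leqslant0$, whence $c(\delta_i)>0$.

It remains to treat $u$, which we may assume to have degree $2a>0$. Since $s$ is maximal, no two factors of $u$ have conjugate Frobenius eigenvalues. In particular $F\neq\bQ$. Let $k_\sigma$ be the number of factors of $u$ on which $F$ acts through $\sigma$, so that $k_\sigma k_{\bar\sigma}=0$. Every cycle is defined over a finite field, so the Frobenius eigenvalue $\prod\sigma(\pi)^{k_\sigma}$ of $u$ is $q^a$ times a root of unity. By Lemma~\ref{lem:rank}, $m$ is odd, and we obtain $E$, $\tau$ and $k$ with $2a=ke$.

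Let $B=A^k$. It has dimension $2n$, where $n=am$, and it lifts to $\mathcal A^k$ together with the action of $E$. For each $\sigma\colon F\to\bC$, the $\sigma$-eigenspace of $H^1(B)$ has dimension $km$, and exactly $k$ of the vectors $x_j,y_j$ with $j\in S(u)$ lie in the $\sigma$-eigenspace of $H^1(X)$. By (T), there are therefore $f_1,\dots,f_m\in\Hom(B,X)_\bC$ such that
\[ f_i^*x_j,\quad f_i^*y_j\qquad(1\leqslant i\leqslant m,\ j\in S(u)) \]
form a basis of $H^1(B)$. This condition is the nonvanishing of a polynomial in the $f_i$, so we can take them in $\Hom(B,X)$.

The class $w=f_1^*u\cdots f_m^*u$ is algebraic. It is a product of $2n$ vectors of $H^1(B)_\tau$, so it lies in the Weil plane. By \eqref{eq:c},
\[ (-1)^n\int[w]\overline{[w]}=c(u)^m\int\prod_{i=1}^m\ \prod_{j\in S(u)}f_i^*\theta_j. \]
The integral on the right is nonzero, by the choice of the $f_i$. It is an intersection number of nef divisor classes, so it is positive. The left side is nonnegative by Corollary~\ref{cor:weil}. As $c(u)\neq0$ and $m$ is odd, we conclude that $c(u)>0$.
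\end{proof}

\begin{remark}
When $g$ is odd, for instance for threefolds, the proof can be carried out entirely in characteristic $p$, without (L) and (C). Indeed, $kg=2n$ forces $k$ to be even, so $B=Y\times Y$ with $\dim Y=n$. In this case Proposition~\ref{prop:weil} follows from the classical argument which determines the endomorphism algebra of a supersingular elliptic curve.

Let $\zeta$ be a Weil cycle on $Y\times Y$ with $\int\zeta^2\neq0$. Take generators $w_+,w_-$ of the two lines of $W(Y)$ with $\int w_+w_-=1$, and write $\zeta=\lambda_+\,w_+\times w_++\lambda_-\,w_-\times w_-$. As a correspondence, $\zeta$ induces an endomorphism $\phi$ of $W(Y)$ which exchanges the two lines, and
\[ \phi^2=(-1)^n\lambda_+\lambda_-=\tfrac12\textstyle\int\zeta^2. \]
So $\phi$ and $\xi^*$ define an action of the quaternion algebra $D=(E,\frac12\int\zeta^2)$ on $W(Y)$, in every cohomology theory. Hence $D$ splits at every prime $l\neq p$. The crystalline Weil plane of $Y$ over $\Fpbar$ is an isocrystal of rank $2$ whose slopes add up to $n$. Its endomorphism algebra contains $D\otimes\bQ_p$, so it is isoclinic of slope $n/2$, and $D$ splits at $p$ exactly when $n$ is even. By reciprocity the same is true at the real place, which means that $(-1)^n\int\zeta^2>0$.
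\end{remark}

\end{document}
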